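\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\q}{\quad}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bsn}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\msum}{\hbox{$\sum$}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\M}{\widetilde{M}}
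\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\HI}{{\rm HI}}
\begin{document}
\title[Hodge ideal spectrum and Steenbrink spectrum]{When the Hodge ideal spectrum equals\\the Steenbrink spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We decide when the Hodge ideal spectrum equals the Steenbrink spectrum for a class of isolated hypersurface singularities which contains all plane curves and all Newton non-degenerate singularities. Equality holds exactly when the function is semi-weighted-homogeneous and satisfies finitely many explicit conditions in its Jacobian ring. This removes the hypothesis $\tau=\mu-1$ from a criterion of Jung, Kim, Saito and Yoon. We also prove their formula for the maximal exponent for every singularity with $\tau=\mu-1$, and determine the whole Hodge ideal spectrum of every double point.
\end{abstract}
\maketitle
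\centerline{\bf Introduction}
\bsn
Let $f\in\OO:=\C\{x_1,\dots,x_n\}$ ($n\ges2$) define a hypersurface $Z$ with an isolated singular point at $0$. Write $\mm\subset\OO$ for the maximal ideal, $A_f:=\OO/(\dd f)$ for the Jacobian ring, and $\mu,\tau$ for the Milnor and Tjurina numbers. The {\it microlocal $V$-filtration} $\V$ on $\OO$ induces a filtration $V$ on $A_f$, whose jumps $\al_1\les\dots\les\al_\mu$ form the {\it Steenbrink spectrum} $\Sp_f(t)=\sum_it^{\al_i}$.
\sk
By Musta\c{t}\u{a} and Popa \cite{MP}, the {\it Hodge ideal} $I_p(\al Z)$ agrees with $\V^{\al+p}$ modulo $(f)$ for $\al\in(0,1]\cap\Q$, $p\in\N$. To measure their discrepancy modulo $(\dd f)$, Jung, Kim, Saito and Yoon \cite{JKSY} introduced the filtration
$$V_{\HI}^{\be}A_f:=\msum_{\al+p\ges\be}\,I_p(\al Z)\q{\rm mod}\,\,(\dd f).\leqno(1)$$
Its jumps $\al_1^{\HI}\les\dots\les\al_\mu^{\HI}$ form the {\it Hodge ideal spectrum} $\Sp_f^{\HI}(t)$. (As $V_{\HI}$ is not left-continuous by definition, we count $\be$ with multiplicity $\dim V_{\HI}^{\be-\ep}/V_{\HI}^{\be+\ep}$ for $0<\ep\ll1$.) Put
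$$\ga_f:=\max\{\be\mid\V^{\be}\not\subset\mm^2\}.$$
The main theorem of \cite{JKSY} has three hypotheses: $f\in\mm^3$, $fA_f=V^{\al_\mu}A_f$ (so that $\tau=\mu-1$), and
$$\hbox{$f$ is semi-weighted-homogeneous or Newton non-degenerate.}\leqno{\rm(A)}$$
It asserts that
$$\al_\mu^{\HI}=\max(\al_\mu,\,\ga_f+1),\leqno(2)$$
and that the two spectra agree exactly when $\ga_f+1\les\al_\mu$. For $\mu-\tau\ges2$, that paper gives only sufficient conditions for the spectra to differ. The later work known to us treats either the quotient $A_f/fA_f$, where the two filtrations agree (\cite{JKSY2}, \cite{ZZ}), or the equality $I_p(\al Z)=\V^{\al+p}$ in $\OO$ itself (\cite{DY}, \cite{Zh2}).
\sk
Our first theorem drops the first two hypotheses and weakens the third. Let $\alt_{\phi,P}$ denote the minimal exponent of a function $\phi$ at a point $P$, with $\alt_{\phi,P}=\infty$ unless $P$ is a singular point of the divisor of $\phi$. Consider the condition:
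$$\parbox{0.86\textwidth}{In suitable coordinates and for suitable weights $w_i\in\Q_{>0}$, we have $f=f_1+f_{>1}$, where $f_1\ne0$ is weighted homogeneous of degree $1$, the monomials of $f_{>1}$ have degree $>1$, and $\alt_{f_1,P}\ges\sum_iw_i$ for all $P\ne0$.}\leqno{\rm(B)}$$
Here $f_1$ may have non-isolated singularities, or even be non-reduced. Condition (B) follows from (A), and it holds for {\it every} plane curve, see (4.2) below. Set $w_{\max}:=\max_iw_i$.
\msn
{\bf Theorem 1.} {\it Assume {\rm(B)}. Then $\Sp_f^{\HI}(t)=\Sp_f(t)$ if and only if the following three conditions hold.
\begin{itemize}
\item[\rm(i)] $f_1$ has an isolated singularity, so that $f$ is semi-weighted-homogeneous.
\item[\rm(ii)] $[f]\in V^{\al_1+w_{\max}+1}A_f$.
\item[\rm(iii)] $[f^k\,\dd^{\nu}\!f]\in V^{\al_1+k+1}A_f$ for $1\les k<n$ and $\nu\in\N^n$ with $|\nu|=k+1$.
\end{itemize}}
\ms
Under (i), $V^{\al_1+e}A_f$ is spanned by the monomials of degree $\ges e$. So (ii) and (iii) involve no Hodge theory. For curves the answer is simpler.
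\msn
{\bf Corollary 1.} {\it Let $n=2$. Then $\Sp_f^{\HI}(t)=\Sp_f(t)$ if and only if, in suitable coordinates and for suitable weights, $f$ is the sum of a weighted homogeneous polynomial of degree $1$ with an isolated singularity and terms of degree $\ges1+w_{\max}$.}
\ms
The other two theorems need neither (A) nor (B). Put
$$\ga'_f:=\max\{\be\mid f\,\dd_ih\notin(\dd f)\,\,\,\hbox{for some $h\in\V^{\be}$ and some $i$}\},$$
with $\ga'_f=-\infty$ if $f\in(\dd f)$.
\msn
{\bf Theorem 2.} {\it For any $f$ we have $\al_i^{\HI}\ges\al_i$ for all $i$, and
$$\al_\mu^{\HI}\ges\max(\al_\mu,\,\ga'_f+1),\leqno(3)$$
with equality if $f^2\in(\dd f)$, for instance if $n=2$. If $\tau=\mu-1$, then $(2)$ holds with no further hypothesis, and $\al_i^{\HI}=\al_i$ for $i<\mu$.}
\msn
{\bf Theorem 3.} {\it Assume $f\notin\mm^3$. Then $\ga_f=\al_1+1$, and $\Sp_f^{\HI}(t)$ is the Hilbert-Poincar\'e series of the filtration
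$$\msum_{j\ges0}\,f^j\,V^{\be-2j}A_f\q(\be\in\Q).\leqno(4)$$
In particular, $\Sp_f^{\HI}(t)=\Sp_f(t)$ if and only if $fV^{\be}A_f\subset V^{\be+2}A_f$ for all $\be$.}
\ms
Theorem 3 replaces the estimates of \cite[Propositions 1 and 2]{JKSY} by an exact formula. In Remark (4.4) we also confirm the inequalities suggested in \cite[(13)]{JKSY}.
\sk
The main difficulty is the necessity of (i) in Theorem 1. Suppose $f_1$ is singular away from the origin. We pull $f$ back by a general finite map which makes all the weights equal and very small. There is then a homogeneous form whose degree matches the least minimal exponent of $f_1$ outside the origin. Its class in the Milnor cohomology has too high a weight for the two spectra to agree. The rest of Theorem 1 rests on the description of the $V$-filtration in the semi-weighted-homogeneous case (\cite{mos}, see also \cite{Zh1}).
\sk
We do not know whether the equality of the spectra forces (B) when $n\ges3$. If it does, Theorem 1 lists all cases of equality. For $f\in\mm^3$ with $\mu-\tau\ges2$ which violates (B), we have only the less explicit criterion (2.2.1) below.
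\sk
Section 1 collects the facts we need on the microlocal $V$-filtration. Section 2 rewrites the filtration (1). Section 3 treats the case where $f_1$ has non-isolated singularities. The theorems are proved in Section 4, and Section 5 contains examples.

\sect{1. Microlocal $V$-filtration}
This section fixes the notation and records some consequences of known results.
\msn
{\bf 1.1. Notation.} For a germ $\phi\in\mm\setminus\{0\}$, put $z:=\dd_t^{-1}$ and
$$M_\phi:=\OO[\dd_t]\,\subset\,\M_\phi:=\OO[z,z^{-1}]\,\supset\,L:=\OO[z],$$
where the generator $\delta(t-\phi)$ is omitted. Let $F_p$ consist of the elements of degree $\les p$ in $\dd_t$. We write $\dd_i,\dd_z$ for the ordinary partial derivatives. In the $\mathcal D$-module structure, $\dd/\dd x_i$ and $t$ act by
$$D_i=\dd_i-z^{-1}(\dd_i\phi),\q\q t=\phi+z^2\dd_z.\leqno(1.1.1)$$
The $V$-filtration on $\M_\phi$ is exhaustive, left-continuous, and indexed discretely by $\Q$. Each $V^\be$ is stable by $\OO$ and the $D_i$, we have $zV^\be=V^{\be+1}\supset tV^\be$, and $\dd_tt-\be$ is nilpotent on $\Gr_V^\be$. Moreover
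$$V^\al\M_\phi=V^\al M_\phi\oplus zL\q(\al\in(0,1]),\leqno(1.1.2)$$
$$1\in V^\be\M_\phi\iff\be\les\alt_{\phi,0},\leqno(1.1.3)$$
and the $(\Gr_V^\al\M_\phi,F)$ for $\al\in(0,1]$ are the monodromy eigenspaces of the vanishing cycle Hodge module. See \cite{mic}, \cite{MP} for these facts. Set
$$L_\phi^\be:=L\cap V^\be\M_\phi,\q\q L^\be:=L_f^\be.$$
For $u\in L$, let $u_j\in\OO$ be the coefficient of $z^j$. By definition $\V^\be=\{u_0\mid u\in L^\be\}$. Since $z\dd_i=zD_i+(\dd_if)$ and $z^2\dd_z=t-f$, we have
$$\dd_iL^\be\subset L^{\be-1},\q\q\dd_zL^\be\subset L^{\be-2}.\leqno(1.1.4)$$
\msn
{\bf 1.2. Gauss-Manin system.} We identify $h\in\OO$ with the form $h\,\ddd x$. The Gauss-Manin system is $G_f=\M_f/\sum_iD_i\M_f$. The Brieskorn lattice $H''_f\subset G_f$ is the image of $L$, and $A_f=H''_f/zH''_f$. The de Rham complex of $\M_f$ is bistrict for $F,V$, and induces the $V$-filtration of $G_f$, see \cite[Proposition 1.4]{JKSY} and its proof. Consequently $V^\be A_f$ is the image of $H''_f\cap V^\be G_f$ as well as of the ideal $\V^\be$, and
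$$\Gr_V^\be G_f=\Gr_V^\be\M_f\big/\msum_iD_i\Gr_V^\be\M_f,\q\q\V^\be\cap(\dd f)=(\dd f)\V^{\be-1}.\leqno(1.2.1)$$
We have $fV^\be A_f\subset V^{\be+1}A_f$ and $\al_1+\al_\mu=n$, hence $f^n\in(\dd f)$.
\sk
For $\al\in(0,1]$, the space $\Gr_V^\al G_f$ is a generalized monodromy eigenspace of the Milnor cohomology $H^{n-1}(F_f,\C)$. Its Hodge filtration $F^{n-1-p}$ is induced by $\dd_t^pH''_f$, and $N:=\dd_tt-\al$ is a nonzero multiple of the logarithm of the unipotent monodromy. The weight filtration is the monodromy filtration of $N$ with center
$$\kappa:=n-1\,\,\,\hbox{if}\,\,\,\al<1,\q\q\kappa:=n\,\,\,\hbox{if}\,\,\,\al=1,\leqno(1.2.2)$$
see \cite{St}, \cite{SS}. In particular ${\rm Ker}\,N\subset W_\kappa$.
\msn
{\bf Lemma 1.2.} {\it {\rm(a)} If $u\in\M_f$ and $[hu]\in V^\be G_f$ for all $h\in\OO$, then $u\in V^\be\M_f$.
\sk\noindent
{\rm(b)} We have $\mm^{p+1}L^{\al+p}\subset L^{>\al+p}$ for $\al\in(0,1]$, $p\in\N$.
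\sk\noindent
{\rm(c)} If $\be>\al_\mu$, then $L^\be=zL^{\be-1}+\sum_izD_iL^{\be-1}$.}
\msn
{\it Proof.} (a) Otherwise $u$ has a nonzero class in $\Gr_V^{\be'}\M_f$ for some $\be'<\be$. This module is supported at the origin, so it equals $\bigoplus_\nu D^\nu K$ with $K$ the subspace killed by $\mm$. Some monomial $h$ multiplies the class of $u$ into $K\setminus\{0\}$. Then $[hu]\ne0$ in $\Gr_V^{\be'}G_f$ by (1.2.1), a contradiction.
\sk
(b) For a mixed Hodge module supported at the origin, $\mm$ kills $\Gr^F$, see \cite[Lemma 3.2.6]{mhp}. Thus $\mm L^\be\subset zL^{\be-1}+L^{>\be}$. Apply this $p+1$ times, and use $z^{p+1}L\subset L^{>p+1}$.
\sk
(c) For $u\in L^\be$ we have $u_0\in\V^\be\cap(\dd f)$. By (1.2.1) there are $u^{(i)}\in L^{\be-1}$ with $u_0=\sum_i(\dd_if)u^{(i)}_0$. Then $u+\sum_izD_iu^{(i)}\in L^\be\cap zL=zL^{\be-1}$. The other inclusion is clear. \qed
\msn
{\bf 1.3. Finite pull-backs.} Let $\rho:(\C^n,0)\to(\C^n,0)$ be a finite map such that $g:=f\circ\rho$ has an isolated singularity. The pull-back and the trace of forms give maps between $H''_f$ and $H''_g$ which are $\C\{t\}$-linear and commute with $\dd_t^{-1}$. They extend to morphisms of Gauss-Manin systems, and hence preserve $V$. Since the trace of $\rho^*\om$ is $(\deg\rho)\,\om$, we get
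$$[\om]\in V^\be G_f\iff[\rho^*\om]\in V^\be G_g.\leqno(1.3.1)$$
In particular, the pull-back of $n$-forms sends $V^\be A_f$ into $V^\be A_g$.

\sect{2. Hodge ideal filtration}
This section expresses the filtration (1) through the coefficients of elements of $L^\be$.
\msn
{\bf 2.1. Separation of coefficients.} Let $Q_j(\al):=\al(\al+1)\cdots(\al+j-1)$, with $Q_0=1$. By (1.1.2), the formula of Musta\c{t}\u{a} and Popa (\cite[Theorem A]{MP}, and \cite[Theorem 2.4]{JKSY} in the analytic case) reads
$$I_p(\al Z)=\bigl\{\msum_{j=0}^p\,Q_{p-j}(\al)f^ju_j\mid u\in L^{\al+p}\bigr\}.\leqno(2.1.1)$$
Let $J^\be\subset A_f$ be the ideal spanned by the $[f^ju_j]$ for $u\in L^\be$, $j\ges0$. This is a decreasing left-continuous filtration. Since $j!\,u_j=(\dd_z^ju)_0$, we get from (1.1.4)
$$V^\be A_f\,\subset\,J^\be\,\subset\,\msum_{j\ges0}\,f^jV^{\be-2j}A_f.\leqno(2.1.2)$$
\msn
{\bf Proposition 2.1.} {\it We have $V_{\HI}^{\be-\ep}A_f=J^\be$ for $\be\in\Q_{>0}$ and $0<\ep\ll1$. Hence $\Sp_f^{\HI}(t)$ is the Hilbert-Poincar\'e series of $(A_f,J)$.}
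\msn
{\it Proof.} By (2.1.1), $V_{\HI}^{\be-\ep}A_f\subset J^{\be-\ep}=J^\be$. Conversely, write $\be=\al+p$ with $\al\in(0,1]$, and take $u\in L^\be$. For every rational $\al'\in[\al-\ep,\al]$, the class of $\sum_{j\les p}Q_{p-j}(\al')f^ju_j$ lies in $V_{\HI}^{\be-\ep}A_f$. The polynomials $Q_0,\dots,Q_p$ are linearly independent, so each $[f^ju_j]$ with $j\les p$ lies there. For $j>p$ it is enough to note that $f^{p+1}\in I_p(\al Z)$. This follows from (2.1.1), since $fz^p=z^p(t\cdot1)\in L^{p+1}$. \qed
\ms
The polynomial dependence of (2.1.1) on $\al$ is also exploited in \cite{DY} and \cite[Lemma 2.4]{Zh2}.
\msn
{\bf 2.2. Two consequences.} Proposition (2.1) and the first inclusion of (2.1.2) give $\al_i^{\HI}\ges\al_i$ for all $i$, and
$$\Sp_f^{\HI}(t)=\Sp_f(t)\iff J^\be\subset V^\be A_f\,\,\,\hbox{for all}\,\,\,\be.\leqno(2.2.1)$$
For $u\in L^\be$ we have $zD_iu\in L^{\be+1}$ and $(zD_iu)_1=\dd_iu_0-(\dd_if)u_1$. Therefore
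$$[f\,\dd_ih]\in J^{\be+1}\q\hbox{for}\q h\in\V^\be.\leqno(2.2.2)$$
This is the differentiation argument of \cite[3.1]{JKSY}.

\sect{3. Singular tangent cones}
This section proves that condition (i) of Theorem 1 is necessary.
\msn
{\bf 3.1. A lower bound for the $V$-filtration.} In (3.1--2), $g\in\C\{y_1,\dots,y_n\}$ has an isolated singularity, and its lowest homogeneous part $g_d$ has degree $d$. We put
$$a:=\min\{\alt_{g_d,y}\mid y\ne0\},\q\hbox{and assume}\q a<\infty,\,\,\,da\in\Z,\,\,\,da\ges n.\leqno(3.1.1)$$
Write $a=\al+p$ with $\al\in(0,1]$, $p\in\N$. The next lemma is a form of inversion of adjunction (compare \cite{Ch}). Its lifting step is a variant of the restriction theorem of \cite{SY}.
\msn
{\bf Lemma 3.1.} {\it We have $\mm^{da-n}\subset L_g^a$.}
\msn
{\it Proof.} Give the monomial $y^\nu z^j\in L$ the weight $j+(|\nu|+n)/d$. For $\phi=g$ and for $\phi=g_d$, the coherent sheaf $F_pM_\phi/F_pV^\al M_\phi$ is supported at the origin by (1.1.3). Hence
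$$\mm^rL+z^{p+1}L\subset L_\phi^a\q\hbox{for}\q r\gg0.\leqno(3.1.2)$$
So it is enough to show that each monomial $e=y^\nu z^j$ of weight $b\ges a$ with $j\les p$ lies in $L_\phi^a$, and we may use descending induction on $b$.
\sk
For $\phi=g_d$, Euler's identity gives
$$(\dd_tt-b)\,e=-\tfrac1d\,\msum_iD_i(y_ie).$$
The right-hand side is in $V^a$ by induction, and $\dd_tt-b$ is injective on $\Gr_V^\be$ for $\be<a$. Thus $e\in L^a_{g_d}$.
\sk
To pass to $g$, put $\Phi(y,s):=s^{-d}g(sy)$, so that $\Phi(y,0)=g_d$. Take the direct image, under the graph embedding of $\Phi$, of the exact sequence of mixed Hodge modules on $(\C^{n+1},0)$
$$0\to\OO\to\OO[s^{-1}]\to\OO[s^{-1}]/\OO\to0.$$
The last term becomes the direct image of $M_{g_d}$ from $\{s=0\}$, and so $s^{-1}z^{-p}e$ belongs to its $F_pV^\al$. Morphisms of mixed Hodge modules are bistrict for $F,V$ (see \cite{mhm}), so this element lifts to $F_pV^\al$ of the middle term. Multiplying the lift by $sz^p$, we get
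$$U(y,s,z)\in\C\{y,s\}[z]\q\hbox{with}\q U(y,0,z)=e,$$
such that $z^{-p}U$ is a section of $V^\al M_\Phi$ where $s\ne0$. There the isomorphism $(y,s,t)\mapsto(sy,s,s^dt)$ preserves $\{t=0\}$, and carries the graph of $\Phi$ to the product of the graph of $g$ with the punctured $s$-line. Hence
$$U(y/c,\,c,\,z/c^d)\in L_g^a\q\hbox{for}\q0<|c|\ll1.$$
Modulo the left-hand side of (3.1.2), this is a Laurent series in $c$ with values in a finite-dimensional space. So all its coefficients lie in $L_g^a$. A term $y^{\nu'}s^kz^{j'}$ of $U$ contributes to the power $c^{\,k-|\nu'|-dj'}$. The coefficient of $c^{\,n-db}$ is therefore $e$ plus monomials of weight $>b$. By induction $e\in L_g^a$. \qed
\msn
{\bf 3.2. A non-vanishing result.} The degree of a form is defined by $\deg y_i=\deg\ddd y_i=1$.
\msn
{\bf Proposition 3.2.} {\it Let $\om$ be a homogeneous polynomial $n$-form of degree $da$. Assume $\om$ does not vanish at some point $y_0\ne0$ with $\alt_{g_d,y_0}=a$. Then $[g\,\om]\notin V^{>a+1}A_g$.}
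\msn
{\it Proof.} By Lemma (3.1), $[\om]\in V^aG_g$. Let $v$ be the class of $\dd_t^p[\om]$ in $H:=\Gr_V^\al G_g$.
\sk
Suppose $[g\,\om]\in V^{>a+1}A_g$. Then $t[\om]\in zH''_g+V^{>a+1}G_g$, so that
$$(\dd_tt-a)[\om]\in(H''_g\cap V^aG_g)+V^{>a}G_g.$$
Applying $\dd_t^p$, we get $Nv\in F^{n-1-p}H$. Since $N$ is a morphism of mixed Hodge structures of type $(-1,-1)$, strictness gives $Nv\in N(F^{n-p}H)$. With $\kappa$ as in (1.2.2), it follows that
$$v\in F^{n-p}H+W_\kappa H.\leqno(3.2.1)$$
We will construct a linear map which kills the right-hand side, but not $v$.
\msn
{\it Step 1. Restriction to the tangent cone.} Let $\pi$ be the blow-up of the origin, and $E={\mathbb P}^{n-1}$ the exceptional divisor. Put $E^\circ:=E\setminus\{g_d=0\}$. The Milnor cohomology of $g$ is the cohomology of $E$ with coefficients in the nearby cycles of $g\circ\pi$. Over $E^\circ$, these nearby cycles are the direct image of the constant Hodge module under the cyclic covering $Y:=\{g_d=1\}\to E^\circ$. Restriction to $E^\circ$ thus gives a morphism of mixed Hodge structures
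$$r:H^{n-1}(F_g)\to H^{n-1}(Y),\q\hbox{with}\q r\circ N=0.$$
Dually, a cycle $\sigma$ in $Y$ is deformed to a cycle $\sigma_s$ in $\{y\mid s^{-d}g(sy)=1\}$, and is sent to $s\sigma_s\subset\{g=t\}$, where $t=s^d$ and $0<s\ll1$. By homogeneity,
$$\int_{s\sigma_s}\om/\ddd g=t^{a-1}\Bigl(\int_\sigma\om/\ddd g_d+o(1)\Bigr)\q(t\to0).$$
Hence
$$r(v)=Q_p(\al)\,[\om/\ddd g_d]\,\in\,H^{n-1}(Y,\C).\leqno(3.2.2)$$
\sk
On a standard chart of $E$ with coordinates $y'$, let $\phi$ be the dehomogenization of $g_d$. The direct image of the constant Hodge module under $Y\to E$ has a direct factor $\Mc$ over $\C$ which is $\OO_E[\phi^{-1}]\phi^{-\al}$ on each chart. We index its Hodge filtration as for Hodge ideals. The form $\om/\ddd g_d$ corresponds to a global section $\theta$ of $\Omega_E^{n-1}\otimes\Mc$. Up to a nonzero constant,
$$\theta=h\,\phi^{-a}\,\ddd y',$$
where $h$ is the dehomogenization of the coefficient of $\om$. By assumption $h$ does not vanish at the point $[y_0]\in E$. The minimal exponent of $\phi$ is $\ges a$ everywhere, and equals $a$ at $[y_0]$.
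\msn
{\it Step 2. The part of high weight.} Put $\Nc:=\Mc/W_\kappa\Mc$. We claim:
$$F_{p-1}\Nc=0,\q\hbox{and $\theta$ gives a nonzero section of $\Omega_E^{n-1}\otimes F_p\Nc$.}\leqno(3.2.3)$$
The substitution $\dd_t^j\mapsto Q_j(\al)\phi^{-\al-j}$ defines a strict surjection $(V^\al M_\phi,F)\to(\Mc,F)$. Its kernel is $(\dd_tt-\al)V^\al M_\phi$, and it maps $V^{>\al}M_\phi$ onto the minimal extension $W_{n-1}\Mc$, see \cite[Corollary 1.2]{DY}. So $\Mc/W_{n-1}\Mc$ is the cokernel of $N=\dd_tt-\al$ on $\Gr_V^\al M_\phi$.
\sk
If $\al<1$, then $\Gr_V^\al M_\phi=\Gr_V^\al\M_\phi$. If $\al=1$, the weight filtration of the cokernel is induced by the monodromy filtration with center $n$ (see \cite[Section 2]{mhm}), so its part $W_n$ is the image of ${\rm Ker}\,N$. Moreover $\Gr_V^1M_\phi/{\rm Ker}\,N=\Gr_V^1\M_\phi$, because ${\rm can}$ is strictly surjective and ${\rm Var}$ is injective. In both cases we get a filtered isomorphism
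$$\Nc\cong\Gr_V^\al\M_\phi\big/N\Gr_V^\al\M_\phi,$$
under which $Q_p(\al)\phi^{-a}$ corresponds to $\dd_t^p$. By (1.1.3), $F_{p-1}\Gr_V^\al\M_\phi=0$, and the class of $\dd_t^p$ in $F_p\Gr_V^\al\M_\phi$ is nonzero at $[y_0]$. The strictness of $N$ gives ${\rm Im}\,N\cap F_p=NF_{p-1}=0$. This proves (3.2.3).
\msn
{\it Step 3. Conclusion.} Let $H':=H^0(E,{\rm DR}\,\Nc)$, with ${\rm DR}$ placed in degrees $\les0$. The composition
$$H\to H^{n-1}(Y,\C)\to H^0(E,{\rm DR}\,\Mc)\to H'$$
preserves $F$ and $W$. Since $E$ is projective and $\Nc$ has weights $>\kappa$, we have $W_\kappa H'=0$. By (3.2.3), the lowest nonzero piece of the Hodge filtration of ${\rm DR}\,\Nc$ is the sheaf $\Omega_E^{n-1}\otimes F_p\Nc$ in degree $0$. The strictness of projective direct images (\cite{mhp}, \cite{mhm}) then gives
$$F^{n-p}H'=0,\q\q F^{n-1-p}H'=\Gamma(E,\Omega_E^{n-1}\otimes F_p\Nc).$$
So $v$ maps to zero in $H'$ by (3.2.1), whereas its image is nonzero by (3.2.2--3). This contradiction proves the proposition. \qed
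\msn
{\bf 3.3. Passage to arbitrary weights.} We now return to $f$.
\msn
{\bf Proposition 3.3.} {\it Assume {\rm(B)}, and that the singularity of $f_1$ is not isolated. Then $\Sp_f^{\HI}(t)\ne\Sp_f(t)$.}
\msn
{\it Proof.} Let $a=\al+p$ (with $\al\in(0,1]$, $p\in\N$) be the minimum of the $\alt_{f_1,P}$ for $P\ne0$. It is finite by assumption. Choose a point $P\ne0$ attaining it, and an index $i$ with $x_i(P)\ne0$. By (B), there is $k\in\N$ such that
$$b:=kw_i+\msum_jw_j\,\les\,a\,<\,b+w_i.$$
Take $d\in\Z_{>0}$ such that $da$ and all the $dw_j$ are integers, and
$$d(b+w_i-a)\ges p+1.\leqno(3.3.1)$$
\sk
Let $S$ be the vector space of maps $\rho=(\rho_j):\C^n\to\C^n$ with $\rho_j$ a homogeneous polynomial of degree $dw_j$. The evaluation $S\times(\C^n\setminus\{0\})\to\C^n$ is a submersion. By Sard's theorem we can choose $\rho$ which, outside the origin, is transversal to $\{0\}$, to $\{P\}$, to $Z\setminus\{0\}$, and to a Whitney stratification adapted to the nearby cycles of $f_1$.
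\sk
The first condition means $\rho^{-1}(0)=\{0\}$, so $\rho$ is finite and surjective. By the second, $\rho$ is \'etale at a point $y_0\in\rho^{-1}(P)$. By the third, $g:=f\circ\rho$ has an isolated singularity. Its lowest homogeneous part is $g_d=f_1\circ\rho$. By the last, $\alt_{g_d,y}=\alt_{f_1,\rho(y)}$ for $y\ne0$. Indeed, the minimal exponent is invariant under transversal restriction (\cite{DMST}, \cite[Remark 1.3\,(iv)]{JKSY}), and we apply this to the graph of $\rho$. Since $da\ges\sum_jdw_j\ges n$, condition (3.1.1) holds for $g$ with the same number $a$.
\sk
For any $h\in\OO$, the coefficient of $\rho^*(h\,x_i^{k+1}\ddd x)$ lies in $\mm^{d(b+w_i)-n}$. By (3.3.1), Lemma (3.1) and Lemma (1.2)\,(b), this ideal is contained in $\mm^{p+1}L_g^a\subset L_g^{>a}$. So $[h\,x_i^{k+1}]\in V^{>a}G_f$ by (1.3.1), and $x_i^{k+1}\in L^{>a}$ by Lemma (1.2)\,(a). Then (2.2.2) gives
$$[f\,x_i^k]\in J^{>a+1}.$$
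\sk
On the other hand, take a linear form $\ell$ with $\ell(y_0)\ne0$. The form
$$\om:=\ell^{\,d(a-b)}\,\rho^*(x_i^k\,\ddd x)$$
satisfies the hypotheses of Proposition (3.2). If $[f\,x_i^k]$ were in $V^{>a+1}A_f$, then $[g\,\om]$ would be in the ideal $V^{>a+1}A_g$ by (1.3), which is impossible. Thus $J^{>a+1}\not\subset V^{>a+1}A_f$, and we conclude by (2.2.1). \qed

\sect{4. Proofs of the main theorems}
This section derives the statements of the introduction.
\msn
{\bf 4.1. Proof of Theorem 1.} By Proposition (3.3) we may assume (i). Let $\OO_{\ges e}$ be the ideal of series whose monomials all have weighted degree $\ges e$. By \cite{mos} (see \cite[(2.5.3)]{JKSY}), we have $\al_1=\sum_iw_i$ and
$$L^{\al_1+e}=\msum_{j\ges0}\,\msum_{|\nu|\les j}\,z^jD^\nu\OO_{\ges e-j}.\leqno(4.1.1)$$
In particular, $V^{\al_1+e}A_f$ is the image of $\OO_{\ges e}$. We say that its elements have {\it order} $\ges e$. Such lower bounds add under multiplication.
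\sk
Assume the spectra agree, so that $J=V$. If $w_i=w_{\max}$, then $x_i\in\V^{\al_1+w_{\max}}$, and (2.2.2) gives (ii). If $|\nu|=k+1$, then $z^{k+1}D^\nu1\in L^{\al_1+k+1}$, and its coefficient of $z^k$ is $-\dd^\nu\!f$. This gives (iii).
\sk
Conversely, assume (ii) and (iii). The inclusion in (iii) also holds for $k=0$ and for $k\ges n$, where the class vanishes. Take $h\in\OO_{\ges e-j}$ and $|\nu|\les j$. By (1.1.1), $z^jD^\nu h$ is a linear combination of terms
$$z^{j-m}\,(\dd^{\nu_0}h)\,(\dd^{\nu_1}\!f)\cdots(\dd^{\nu_m}\!f),$$
where the multi-indices satisfy $\nu_0+\dots+\nu_m=\nu$, and $\nu_l\ne0$ for $l\ges1$. Substituting $f$ for $z$ in such a term, we get
$$f^{\,j-|\nu|}\cdot\bigl(f^{|\nu_0|}\dd^{\nu_0}h\bigr)\cdot\hbox{$\prod$}_{l=1}^m\bigl(f^{|\nu_l|-1}\dd^{\nu_l}\!f\bigr).$$
The first factor has order $\ges j-|\nu|$. The second has order $\ges e-j+|\nu_0|$ by (ii). The $l$-th factor of the product has order $\ges|\nu_l|$ by (iii). These bounds add up to $e$. So $J^{\al_1+e}\subset V^{\al_1+e}A_f$ by (4.1.1), and the spectra agree by (2.2.1). \qed
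\msn
{\bf 4.2. Scope of condition (B).} Write $|w|:=\sum_iw_i$.
\msn
{\bf Proposition 4.2.} {\it Condition {\rm(B)} holds if {\rm(A)} holds, or if $n=2$.}
\msn
{\it Proof.} The semi-weighted-homogeneous case is trivial. Let $f$ be Newton non-degenerate. By \cite[Proposition A.2]{JKSY}, one can add monomials $x_i^{a_i}$ with arbitrarily large $a_i$ to a non-degenerate polynomial without losing non-degeneracy. Using finite determinacy, we may thus assume that $f$ is a convenient polynomial. Take a compact facet of its Newton polyhedron which meets the diagonal. It determines weights $w_i>0$ and a non-degenerate polynomial $f_1$.
\sk
For suitable arbitrarily large $a_i$, the polynomial $f_1+\sum_ix_i^{a_i}$ is convenient and non-degenerate, and its minimal exponent is $|w|$ by \cite{exp}. Now the minimal exponents of two functions which agree modulo $\mm^r$ differ by at most $n/r$, see \cite[Section 6]{MP}. Hence $\alt_{f_1,0}=|w|$. Lower semicontinuity and the $\C^*$-action give $\alt_{f_1,P}\ges|w|$ for all $P$.
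\sk
Let $n=2$. We may assume $f$ is a polynomial. Its log canonical threshold $c$ at $0$ is computed by an exceptional divisor. By \cite{Ka}, such a divisor is obtained by a weighted blow-up. So $f=f_1+f_{>1}$ for some coordinates and weights with $|w|=c$. Along a factor $R$ of $f_1$ of multiplicity $m\ges2$, the minimal exponent outside the origin is $1/m$. We must show that $1/m\ges|w|$.
\sk
Otherwise $\deg R\les1/m<w_1+w_2$. A singular irreducible weighted homogeneous polynomial in two variables has degree $\ges2w_{\max}$, so $R$ is smooth. After a homogeneous change of coordinates and a renumbering, $R=x_2$. Then $f_1$ contains a monomial $x_1^lx_2^m$, and $l<m$ because $m|w|>1$. For the weights $(w_1-m\ep,\,w_2+l\ep)$ with $0<\ep\ll1$, all monomials of $f$ still have degree $\ges1$. Hence $c\les|w|-(m-l)\ep$, a contradiction. \qed
\msn
{\bf 4.3. Proof of Corollary 1.} By Proposition (4.2) and Theorem 1, we may assume that $f$ is semi-weighted-homogeneous. Condition (iii) then holds automatically. Indeed, $[f\,\dd_i\dd_jf]$ has order $\ges2-2w_{\max}>\al_\mu-\al_1$, so it vanishes. Thus the spectra agree if and only if (ii) holds.
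\sk
Since $[f]=[f-\sum_iw_ix_i\dd_if]$, the form stated in the corollary implies (ii). Conversely, by \cite[Section 12.6]{AGV} we may assume $f=f_1+\sum_jc_je_j$, where $c_j\in\C$ and the $e_j$ are the members of degree $>1$ of a monomial basis of $A_{f_1}$. This basis is also a basis of $A_f$ adapted to $V$, and
$$[f]=\msum_j\,(1-\deg e_j)\,c_j[e_j].$$
So (ii) forces $c_j=0$ whenever $\deg e_j<1+w_{\max}$. \qed
\msn
{\bf 4.4. Proof of Theorem 2.} The inequalities follow from (2.2). Assume $f^2\in(\dd f)$ and $\be>\al_\mu$. Then $J^\be$ is spanned by the $[fu_1]$ for $u\in L^\be$. By Lemma (1.2)\,(c),
$$u_1\in\V^{\be-1}+\msum_i\,\dd_i\V^{\be-1}+(\dd f).$$
Since $fV^{\be-1}A_f\subset V^\be A_f=0$, the ideal $J^\be$ is spanned by the $[f\,\dd_ih]$ for $h\in\V^{\be-1}$. It therefore vanishes if also $\be>\ga'_f+1$. This proves the equality in (3).
\sk
If $\tau=\mu-1$, then $fA_f$ has dimension $1$. So $fh\in(\dd f)$ if and only if $h\in\mm$. This gives $f^2\in(\dd f)$ and $\ga'_f=\ga_f$, hence (2). Moreover $fA_f$ is the socle of the Gorenstein ring $A_f$, and lies in every nonzero ideal. As $J^\be\subset V^\be A_f+fA_f$, we get $J^\be=V^\be A_f$ for $\be\les\al_\mu$, and $\dim J^\be\les1$ for $\be>\al_\mu$. Thus $\al_i^{\HI}=\al_i$ for $i<\mu$. \qed
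\msn
{\bf Remark 4.4.} Let $f\in\mm^3$. Adding a small general cubic form to $f$ gives an ordinary triple point, for which $\al_1=n/3$ and $\ga=(n+1)/3$. The conditions $\V^\be\not\subset\mm$ and $\V^\be\not\subset\mm^2$ are open in families, by the semicontinuity theorem \cite[Theorem 4.1]{SY}. Hence $\al_1\les n/3$, and
$$\ga_f\les\tfrac{n+1}3,\q\q\ga_f+1-\al_\mu\les\tfrac{4-n}3.$$
These inequalities were suggested in \cite[(13)]{JKSY} under condition (A). By Theorem 2, the two spectra agree whenever $f\in\mm^3$, $\tau=\mu-1$ and $n\ges4$.
\msn
{\bf 4.5. Proof of Theorem 3.} By the splitting lemma we may assume $f=h(x')+x_n^2$, where $x'=(x_1,\dots,x_{n-1})$. Put
$$\nabla:=zD_n=z\dd_n-2x_n,\q\hbox{so that}\q\nabla L^\be\subset L^{\be+1},\q[\dd_n,\nabla]=-2.$$
Since $\nabla1=-2x_n$, we have $\ga_f\ges\al_1+1$. The opposite inequality follows from (1.1.4).
\sk
By Proposition (2.1) and (2.1.2), it remains to show that $[f^ju_0]\in J^\be$ for $u\in L^{\be-2j}$. We may assume that $u$ is a polynomial in $x_n$, because $\mm^rL\subset L^{\be-2j}$ and $\mm^r\subset(\dd f)$ for $r\gg0$. Put
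$$u':=\msum_{k\ges0}\,\tfrac1{2^kk!}\,\nabla^k\dd_n^ku.$$
Then $u'\in L^{\be-2j}$ by (1.1.4), and $u'_0\equiv u_0$ modulo $x_n$. The commutation relation gives $\dd_nu'=0$. Hence
$$\nabla^{2j}u'=u'\cdot\nabla^{2j}1\equiv(-1)^j\,\tfrac{(2j)!}{j!}\,z^ju'\q{\rm mod}\,\,x_n.$$
The left-hand side is in $L^\be$, and $x_n\in(\dd f)$. Taking the coefficient of $z^j$, we get $[f^ju_0]\in J^\be$. So $J$ is the filtration (4), and the last assertion follows from (2.2.1). \qed

\sect{5. Examples}
This section illustrates Theorem 1 and its corollary.
\msn
{\bf 5.1. Example.} By Corollary 1, the two spectra agree for every ordinary multiple point of a plane curve, whatever the value of $\mu-\tau$. They differ for every branch with at least two Puiseux pairs, since such a branch is never semi-weighted-homogeneous.
\msn
{\bf 5.2. Example.} Let $n\ges3$, and let $f$ have multiplicity $d\ges3$. Assume that its projectivized tangent cone is singular, with only nodes. Then (B) holds with $w_i=1/d$, since $(n-1)/2\ges n/d$, but (i) fails. So the spectra differ, whatever the higher terms of $f$ are.
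\msn
{\bf 5.3. Example.} Condition (iii) does not follow from (i) and (ii). Let
$$f=x_1^5+x_2^5+x_3^5+x_1^3x_2^3,\q\hbox{so that}\q\al_1=\tfrac35,\q\al_\mu=\tfrac{12}5.$$
Then $[f]=-\tfrac15[x_1^3x_2^3]\in V^{9/5}A_f$, and (ii) holds. But $[f\,\dd_3^2f]=-4[x_1^3x_2^3x_3^3]\ne0$, while $V^{13/5}A_f=0$. So (iii) fails, and the spectra differ. More precisely, the annihilator of $[f]$ is $(x_1,x_2,x_3^4)$, we have $x_3^4\in\V^{8/5}$, and $\V^{>8/5}\subset\mm^5$ by (4.1.1). Hence $\ga'_f=\tfrac85$, and Theorem 2 gives $\al_\mu^{\HI}=\tfrac{13}5$.

\end{document}
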